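\documentclass[prd,reprint,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\def\Ds{D_{s0}^{\ast}(2317)}
\def\sth{s_{\rm th}}
\def\smax{s_{\rm max}}
\def\W{\mathcal{W}}
\def\U{\mathcal{U}}
\def\GeV{\ \text{GeV}}
\def\MeV{\ \text{MeV}}
\begin{document}

\title{\boldmath $DK$ probability of the $D_{s0}^{\ast\pm}(2317)$ from $b$-hadron decays\\ without a model of the $DK$ interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the extraction of the $DK$ probability $P_{DK}$ of the $\Ds$ from the $DK$ mass distribution in a weak decay. Existing methods fit a potential with a few parameters. We show that other potentials can give an identical spectrum near threshold with an arbitrarily small $P_{DK}$, and we then solve the inverse problem with no potential at all. If the production amplitude has only the unitarity cut and the bound state pole, and no zeros, $P_{DK}$ is exactly a geometric mean of the $S$-wave spectrum normalized to the bound state yield. When the pair is created by the weak current, the unmeasured part of the spectrum is controlled by lattice values of the $D\to K$ scalar form factor and by its QCD unitarity bound. We derive the optimal upper and lower limits on $P_{DK}$, and bound their separation for any outcome of the measurement. With data up to $3.3\GeV$, all the remaining freedom in the strong dynamics amounts to at most $\pm1.2\%$. Errors of 5\% in the spectrum, with arbitrary correlations, add at most 2.7\%. Present lattice inputs bring the total to 8\%.
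\end{abstract}

\maketitle

\section{Introduction}

The $\Ds$, discovered by BABAR \cite{babar}, lies $45\MeV$ below the $DK$ threshold and is a leading candidate for a hadronic molecule. Its molecular content is usually measured by the probability $P_{DK}$, which follows from its coupling to $DK$ \cite{weinberg,gamermann}. An analysis of lattice QCD levels gives about 70\% \cite{torres}, and a recent lattice calculation also favors a mostly molecular state \cite{guyton}. A recent model with an explicit $c\bar s$ core gives 49\% \cite{zhou}.

Albaladejo, Nielsen and Oset \cite{ano} proposed to obtain $P_{DK}$ from the $DK$ spectrum of $\bar B_s^0\to D_s^-(DK)^+$. They fitted synthetic data with a constant production vertex and an inverse potential linear in $s$. For errors of 5\% and 10\% they found $P_{DK}=0.75^{+0.07}_{-0.06}$ and $0.75^{+0.16}_{-0.11}$. A fit of a chiral amplitude to BABAR and LHCb spectra later gave $70^{+4}_{-6}{}^{+4}_{-8}\,\%$ \cite{ajno}, and the analogous problem for correlation functions was treated in Ref.~\cite{ikeno}. The most complete study of the inverse problem known to us is that of Li {\it et al.} \cite{li}, for $\Lambda_b\to\Lambda_c(\bar D\bar K)^-$. With three channels, a potential linear in $s$ and 5\% errors, they reach an accuracy of 11\%. In all these works the error measures the spread within a chosen family of potentials.

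Here we bound $P_{DK}$ from both sides without choosing a potential, a hadronization vertex or a set of coupled channels. We rely on two physical hypotheses: factorization of the weak decay, and the absence of zeros of the $DK$ scalar form factor. The effect of a violation of either is given explicitly. We also need more input than Refs.~\cite{ano,li}, namely a wider mass range, the yield of the bound state in the same decay, and lattice quantities that are already available.

Several of our tools are old. The reconstruction of a form factor from its modulus is the Poisson--Jensen formula, applied to the pion by Geshkenbein \cite{gesh}. Upper bounds on couplings and form factors from spectral positivity go back to Refs.~\cite{gi,okubo}. They are developed in Refs.~\cite{bgl,caprini,abbas}, the last two including data on part of the cut. The relation between bound state and continuum production is due to F\"aldt and Wilkin \cite{fw}, and Ref.~\cite{lgpw} expresses the compositeness as an integral over the phase shift. What we add is a sum rule for $P_{DK}$ in terms of rates, its optimal two-sided form for a finite mass range, and a bound on the width of the resulting interval.

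Section~\ref{sec:formalism} contains the derivations. The accuracy of the method is evaluated in Section~\ref{sec:results}, and Section~\ref{sec:conclusions} gives our conclusions.

\section{Formalism}\label{sec:formalism}

We work in the isospin limit. We write $\sth=(m_D+m_K)^2$, $s_-=(m_D-m_K)^2$ and $\Delta=m_D^2-m_K^2$, and call $s_0$ the squared mass of the $\Ds$. The variable $w=\sqrt{\sth-s}$ maps the physical sheet onto ${\rm Re}\,w>0$, and $w_j$ is its value at $s_j$. On the upper edge of the cut $w=-iy$, with $y=\sqrt{s-\sth}$.

\subsection{\boldmath $DK$ scattering amplitude and $DK$ probability}

The isoscalar $S$-wave amplitude $T$ is normalized as in Ref.~\cite{ano},
\begin{equation}
S=1-2i\rho T,\qquad \rho=\frac{p_K}{8\pi\sqrt s}=\frac{y\sqrt{s-s_-}}{16\pi s}.
\end{equation}
Near the pole $T\simeq g^2/(s-s_0)$. In terms of the $DK$ loop function $G$, which has ${\rm Im}\,G=-\rho$, the probability is \cite{gamermann,ano}
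\begin{align}
P_{DK}&=g^2|G'|,\label{eq:P}\\
|G'|&=\frac1{16\pi^2}\int_0^1\!\frac{x(1-x)\,dx}{xm_D^2+(1-x)m_K^2-x(1-x)s_0}.\nonumber
\end{align}
The unknown is the residue $g^2$. Another convention for $G$ would rescale our results by a known factor.

\subsection{\boldmath Production amplitude and $DK$ mass distribution}

Let $t(s)$ be the amplitude to produce the isoscalar pair in $S$ wave, and $\beta$ the amplitude to produce the bound state. The residue factorizes, $t\simeq\beta g/(s-s_0)$, and the two rates are
\begin{equation}\label{eq:rates}
\frac{d\Gamma}{ds}=H(s)\,\frac{\rho}{\pi}\,|t|^2,\qquad \Gamma_b=H(s_0)\,\beta^2 ,
\end{equation}
where $H$ describes the recoiling hadron.

We first show that these rates near threshold do not fix $P_{DK}$, even in the scheme of Ref.~\cite{ano}. There
\begin{equation}\label{eq:model}
T=\frac{V}{1-VG},\qquad t=\frac{v}{1-VG},
\end{equation}
with $v$ constant and $V^{-1}=G(s_0)+\alpha(s-s_0)$. The central parameters have $\alpha>0$ and $G(s_0)<0$, and $V$ is finite from $s_0$ to the end of the data, $\smax$.

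Write $G=G_r-i\rho$ and $G_{II}=G_r+i\rho$, where $G_r$ and $\rho^2$ are real and analytic across threshold. Define
\begin{equation}
Q=GG_{II},\quad Z=(1-VG)(1-VG_{II}),
\end{equation}
and $b=QV-G_r$. Then $QZ=b^2+\rho^2$, and $|t|^2=v^2/Z$ above threshold. Between $s_0$ and $\sth$ one has $G_{II}\le G\le G(s_0)\le V^{-1}$. Hence $Q>0$ on $[s_0,\smax]$, and $Z>0$ there except at $s_0$, where $b^2=-\rho^2>0$. For any $\xi>1$ the potential
\begin{equation}\label{eq:Vxi}
V_\xi=\frac{G_r\pm\sqrt{b^2+(\xi-1)QZ}}{Q},
\end{equation}
taken with the sign of $b(s_0)$, is therefore real and analytic on the whole interval. It gives $Z_\xi=\xi Z$ and $V_\xi(s_0)=V(s_0)$.

The pole thus stays at $s_0$, while the slope of $1-VG$ there is multiplied by $\xi$, so that $g^2\to g^2/\xi$. If we also let $v^2\to\xi v^2$, neither $|t|^2$ nor $\beta=vgG(s_0)$ changes. The mass, the spectrum and the bound state yield are exactly as before, but
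\begin{equation}
P_{DK}\to P_{DK}/\xi .
\end{equation}
Information on the amplitude far from threshold is therefore indispensable. In Ref.~\cite{ano} the linear form of $V^{-1}$ takes its place.

QCD provides such information when the pair is created by the $W$ boson. This is the color favored mechanism in $B^0\to D^-(DK)^+$ \cite{ajno}, in $\Lambda_b\to\Lambda_c(\bar D\bar K)^-$ \cite{li}, and in $B_s^0\to D_s^-(DK)^+$.\footnote{The last decay has the final state of Ref.~\cite{ano} and the opposite initial flavor. In the $\bar B_s^0$ decay the $W$ creates the $D_s^-$.} Our first hypothesis is that this mechanism factorizes \cite{bsw}. Equation~\eqref{eq:rates} then holds with
\begin{equation}\label{eq:fact}
t(s)=\sqrt2\,\Delta\,f_0(s),\qquad \beta=f_S\,s_0 .
\end{equation}
Here $f_0$ is the $D\to K$ scalar form factor, and $f_S$ is defined, up to a phase, by $\langle0|\bar s\gamma^\mu c|D_{s0}^\ast(p)\rangle=f_Sp^\mu$. The form factor contains the hadronization, all coupled channels and any direct production of a $c\bar s$ core.

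For $B^0\to D^-(DK)^+$ the tree operators give $H\propto p_{D^-}[f_0^{B\to D}(s)/s]^2$, and only the shape of $H$ will be needed. The only other wave created by the current is a $P$ wave, which for a spinless parent and recoil vanishes at a helicity angle of $90^\circ$.

The $DK$ states make a positive contribution to the spectral function of $(m_c-m_s)\bar sc$. This gives the unitarity bound \cite{okubo,bgl}
\begin{equation}\label{eq:unit}
\int_{\sth}^\infty\frac{ds}{s^3}\,\frac\rho\pi\,|t|^2\le\chi ,
\end{equation}
where $\chi$ is any upper limit on the continuum part of the scalar susceptibility.

We take $t$ to have the usual analytic properties of a form factor. It is real analytic in the cut plane, apart from the pole at $s_0$. On the cut it is continuous and nonzero except at finitely many points. Near those points, and at infinity, $|t|$ is bounded above and below by powers.

Our second hypothesis is that $t$ {\it has no zeros off the cut}. An amplitude of the form \eqref{eq:model} satisfies it for every $V$ that is finite off the cut. In particular, it holds for the amplitude of Ref.~\cite{ano}.

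\subsection{\boldmath Sum rule for the $DK$ probability}

We remove the pole by defining
\begin{equation}\label{eq:Phi}
\Phi(w)=2w_0|G'|^{1/2}\,(w-w_0)\,\frac{t}{\beta},\qquad R(s)=|\Phi|^2 .
\end{equation}
Since $s-s_0=w_0^2-w^2$, Eq.~\eqref{eq:P} becomes
\begin{equation}
R(s_0)=P_{DK}.
\end{equation}
On the cut $|w-w_0|^2=s-s_0$, and by Eq.~\eqref{eq:rates} $R$ is measurable:
\begin{equation}\label{eq:Rexp}
R(s)=4\pi w_0^2|G'|\,\frac{s-s_0}{\rho(s)}\,\frac{H(s_0)}{H(s)}\,\frac1{\Gamma_b}\frac{d\Gamma}{ds}.
\end{equation}
In the semileptonic range $0\le s\le s_-$, it is known from lattice QCD through Eq.~\eqref{eq:fact}.

For any $s_j<\sth$ we introduce the Poisson kernel
\begin{equation}
k_j(s)=\frac{w_j}{\pi y\,(s-s_j)},\qquad\int k_j=1 .
\end{equation}
Integrals are over $ds$, and run along the whole cut unless a range is shown.

The function $\ln|\Phi|^2$ is harmonic for ${\rm Re}\,w>0$. Subtract from it the Poisson integral of its boundary values. The difference vanishes on the imaginary axis, apart from finitely many points at which, as at infinity, it grows at most logarithmically. By reflection it extends to a harmonic function that is odd across the axis. Its isolated singularities could only be multiples of a logarithm, which is even, so they are absent and the difference is zero. Thus
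\begin{equation}\label{eq:poisson}
\ln R(s_j)=\int k_j\ln R ,
\end{equation}
and at $s_0$ we obtain the sum rule
\begin{equation}\label{eq:sumrule}
P_{DK}=\exp\left[\frac{w_0}{\pi}\int_{\sth}^\infty\frac{\ln R(s)\,ds}{(s-s_0)\sqrt{s-\sth}}\right].
\end{equation}
Factorization was not used here, so Eq.~\eqref{eq:sumrule} also inverts the model of Ref.~\cite{ano} in closed form.

The conjugate harmonic function and Watson's theorem give the elastic phase shift, modulo $\pi$,
\begin{equation}\label{eq:delta}
\delta(s)=-\arctan\frac y{w_0}-\frac{y}{2\pi}\,{\rm PV}\!\!\int\frac{\ln R(s')\,ds'}{y'(s'-s)} .
\end{equation}
Its threshold expansion yields the scattering length and the effective range.

As a check, take the weak binding limit, with $t\propto T$ and an effective range $r_0<0$. Then $R^{-1}=1+x(1+y^2/w_0^2)$, where $x=(1-X)^2/4X$ and $X=[1-r_0|p_K(s_0)|]^{-1}$. Equation~\eqref{eq:sumrule} gives $(\sqrt x+\sqrt{1+x})^{-2}=X$, which is Weinberg's result \cite{weinberg}.

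Note that the sum rule is not an extrapolation of the spectrum. Just above threshold $R=\Phi(w)\Phi(-w)$, with $t(-w)=t(w)/S$. Near the pole $S\simeq2|\rho|g^2/(s-s_0)$, so this product continues at $s_0$ to
\begin{equation}\label{eq:FW}
R_{\rm FW}=2w_0^2|G'|/|\rho(s_0)| ,
\end{equation}
whatever the value of $g$. This is the F\"aldt--Wilkin relation \cite{fw}. It can serve to test the normalization of the data.

\subsection{Limits from a finite mass range}

Suppose now that $R$ is measured on $\W=[\sth,\smax]$, is unknown on $\U=(\smax,\infty)$, and is known at $n\ge1$ distinct points $s_1,\dots,s_n<s_0$. Equation~\eqref{eq:unit} reads $\int\omega R\le\chi$, with
\begin{equation}
\omega(s)=\frac{\beta^2\rho(s)}{4\pi w_0^2|G'|\,s^3(s-s_0)} .
\end{equation}
The amount left for $\U$ is $\chi_\U=\chi-\int_\W\omega R$.

This only limits $R$ from above, so by itself it gives no lower limit in Eq.~\eqref{eq:sumrule}. The known points, however, allow us to make the kernel on $\U$ small and to choose its sign. For real $c_1,\dots,c_n$ let
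\begin{align}
k_c&=k_0-\sum_{j=1}^nc_jk_j,\\
L(c)&=\sum_{j=1}^nc_j\ln R(s_j)+\int_\W k_c\ln R .
\end{align}
The quantity $L(c)$ is known, and Eq.~\eqref{eq:poisson} gives
\begin{equation}\label{eq:split}
\ln P_{DK}=L(c)+\int_\U k_c\ln R .
\end{equation}

Let $k\ge0$ on $\U$ and $m=\int_\U k$. Insert $x=m\omega R/(\chi_\U k)$ in $\ln x\le x-1$, multiply by $k$ and integrate. This gives Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_\U k\ln R\le J[k]\equiv\int_\U k\ln\frac{\chi_\U\,k}{m\,\omega}.
\end{equation}
Applying it to $\pm k_c$ we find
\begin{align}
\ln P_{DK}&\le\inf_{c:\ k_c\ge0\ {\rm on}\ \U}\big\{L(c)+J[k_c]\big\},\label{eq:up}\\
\ln P_{DK}&\ge\sup_{c:\ k_c\le0\ {\rm on}\ \U}\big\{L(c)-J[-k_c]\big\}.\label{eq:low}
\end{align}
Kernels of both signs are constructed in Subsection~\ref{sec:width}.

These limits cannot be improved with the same information. To see it, start from any allowed $t$ that does not saturate Eq.~\eqref{eq:unit}. Let $\mathcal C$ be the convex set of smooth real functions $h$, of compact support in $\U$, with $\int_\U\omega Re^h\le\chi_\U$. For $h\in\mathcal C$ define
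\begin{equation}
E(w)=\exp\left[\frac w{2\pi}\int_\U\frac{h(s')\,ds'}{y'(s'-s)}\right].
\end{equation}
This function is analytic, bounded and bounded away from zero, and $|E|^2=e^h$ on the cut. The replacement $t\to tE$, $S\to SE^2$ therefore respects our assumptions on $t$. On $\W$ it preserves the spectrum, unitarity and Watson's theorem. It sends $g$ to $gE(w_0)$ and leaves $\beta$ fixed. Finally, it shifts $\ln R(s_j)$ by $\int k_jh$, for $j=0,\dots,n$.

The shifts of $\ln P_{DK}$ that keep all the input fixed thus form an interval. Its upper end is $\varphi(0)$, where
\begin{equation}
\varphi(x)=\sup_{h\in\mathcal C}\Big\{\int k_0h:\ \int k_jh=x_j,\ j=1,\dots,n\Big\}.
\end{equation}
The function $\varphi$ is concave, and it is bounded above by Eq.~\eqref{eq:jensen}. It is finite near $x=0$, because the $k_j$ are linearly independent on $\U$ and all small $h$ belong to $\mathcal C$. It therefore has a supporting plane at the origin. Calling its slopes $c_j$, we have
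\begin{equation}\label{eq:support}
\int k_ch\le\varphi(0)\qquad\text{for all }h\in\mathcal C .
\end{equation}
Every $h\le0$ is allowed, however large, so Eq.~\eqref{eq:support} forces $k_c\ge0$ on $\U$.

Now take $h_*=\ln[\chi_\U k_c/(m\omega R)]-\epsilon$, with $m=\int_\U k_c$ and $\epsilon>0$. It satisfies $\int_\U\omega Re^{h_*}<\chi_\U$. Cut it off near the ends of $\U$ and near its finitely many singular points, and smooth it. By dominated convergence, this gives elements of $\mathcal C$ with $\int k_ch$ arbitrarily close to $\int_\U k_ch_*$. Letting $\epsilon\to0$ and using Eq.~\eqref{eq:split},
\begin{equation}
\ln P_{DK}+\varphi(0)\ge L(c)+J[k_c].
\end{equation}
Hence the limit \eqref{eq:up} is approached. The same argument with $k_0\to-k_0$ applies to Eq.~\eqref{eq:low}; in that case $\varphi$ is finite because a kernel with $k_c\le0$ on $\U$ exists. Every value strictly between the two limits is realized by an amplitude that reproduces all the input.

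If $t$ does have zeros, at $w=z_a$, Eq.~\eqref{eq:poisson} applies to $\Phi\prod_a(w+z_a^*)/(w-z_a)$. The right hand side of Eq.~\eqref{eq:split} then acquires the term
\begin{equation}\label{eq:zeros}
-2\sum_a\Big[\gamma_0(z_a)-\sum_{j=1}^nc_j\gamma_j(z_a)\Big],
\end{equation}
with $\gamma_j(z)=\ln|(z+w_j)/(z-w_j)|>0$. In particular, the upper limit with $c=0$ needs no hypothesis on zeros.

\subsection{Width of the allowed interval}\label{sec:width}

Let $u=s-s_0$ and $\Lambda=\smax-s_0$. With the Chebyshev polynomial $\mathsf T_n$ we form
\begin{align}
q_\pm(u)&=2\Big(\frac u{4\Lambda}\Big)^n\Big[\mathsf T_n\Big(\frac{2\Lambda}u-1\Big)\pm1\Big],\\
k_\pm(s)&=k_0(s)\,q_\pm(u)\prod_{j=1}^n\frac{s_0-s_j}{s-s_j}.
\end{align}
The $q_\pm$ are polynomials of degree at most $n$, with $q_\pm(0)=1$. Partial fractions then show that $k_\pm=k_{c^\pm}$, where
\begin{equation}\label{eq:c}
c_j^\pm=\frac{w_0}{w_j}\,q_\pm(s_j-s_0)\prod_{i\ne j}\frac{s_0-s_i}{s_j-s_i},
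\end{equation}
and $i$ runs from 1 to $n$. On $\U$ the argument of $\mathsf T_n$ lies in $(-1,1)$, so $k_-\le0\le k_+$. On $\W$ it is at least 1, so $0\le k_-\le k_+$.

Let $J_\pm$ be $J[\pm k_\pm]$ with $\chi_\U$ replaced by the larger number $\chi$. These are constants independent of the spectrum. We obtain the explicit limits
\begin{equation}\label{eq:Ppm}
P_-\le P_{DK}\le P_+,\qquad \ln P_\pm=L(c^\pm)\pm J_\pm .
\end{equation}

The difference of the two kernels is positive on the whole cut. We write it as $k_+-k_-=m_n\phi_n$, with
\begin{align}
m_n&=\sum_j(c_j^--c_j^+),\qquad e_j=\frac{c_j^--c_j^+}{m_n},\\
\phi_n&=\sum_je_jk_j=\frac{N_n\,u^{n-1}}{y\prod_j(s-s_j)},
\end{align}
and $N_n=\sum_je_jw_j/\pi$. Since $q_+-q_-=4(u/4\Lambda)^n$, we have $m_n\propto\Lambda^{-n}$, while the probability density $\phi_n$ does not depend on $\Lambda$. From Eq.~\eqref{eq:Ppm},
\begin{align}
\ln\frac{P_+}{P_-}={}&\int_\W m_n\phi_n\ln R+J_++J_-\nonumber\\
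&-m_n\sum_je_j\ln R(s_j).\label{eq:gap}
\end{align}

Only the first term involves the spectrum, and it can be bounded as in Eq.~\eqref{eq:jensen}, because $\int_\W\omega R\le\chi$. Each of the first three terms is then at most $\int k^{(a)}\ln[\chi k^{(a)}/(\mu_a\omega)]$, with $\mu_a=\int k^{(a)}$. Here the $k^{(a)}$ are $m_n\phi_n$ on $\W$, $k_+$ on $\U$, and $-k_-$ on $\U$. They are nonnegative and add up to $m_n\phi_n$. We use $k^{(a)}\le m_n\phi_n$ inside the logarithms, together with $\sum_a\mu_a\ln(m_n/\mu_a)\le m_n\ln3$. The result is
\begin{equation}\label{eq:width}
\ln\frac{P_+}{P_-}\le m_n\mathcal D_n ,
\end{equation}
where
\begin{equation}
\mathcal D_n=\int\phi_n\ln\frac{3\chi\phi_n}{\omega}-\sum_je_j\ln R(s_j).
\end{equation}
The integral follows from $\int k_j\ln(s-\sigma)=2\ln[w_j+w(\sigma)]$, valid for $\sigma\le\sth$, which is Eq.~\eqref{eq:poisson} for the function $w+w(\sigma)$. We find
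\begin{align}
\mathcal D_n={}&\ln\frac{24\pi^2\chi N_n}{\Delta^2}+2\sum_{i,j=1}^ne_j\ln\frac{w_j+w_0}{w_j+w_i}\nonumber\\
&+\sum_{j=1}^ne_j\ln\frac{(w_j+\sqrt{\sth})^8}{w_j^2(w_j+w_-)(w_j-w_0)^2f_0(s_j)^2}.\label{eq:D}
\end{align}
Neither the spectrum nor $f_S$ appears here. The accuracy can therefore be guaranteed before the measurement is made.

Lastly, we propagate errors to the estimate $\hat P=\sqrt{P_+P_-}$. Its logarithm is linear in $\ln R$, with a weight $\bar k=(k_++k_-)/2$ that is nonnegative on $\W$. Let $\kappa=\int_\W\bar k$. The signs of $k_\pm$ imply
\begin{equation}\label{eq:kappa}
1-\sum_jc_j^-\le\kappa\le1-\sum_jc_j^+ .
\end{equation}
Suppose that the $R$ extracted from the data differs from the true one by a factor between $e^{-\varepsilon}$ and $e^{\varepsilon}$ at each point of $\W$. The cause may be experimental error, an error in $H$, or a violation of factorization. Then, for given lattice input,
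\begin{equation}\label{eq:main}
\left|\ln\frac{\hat P}{P_{DK}}\right|\le\frac12m_n\mathcal D_n+\kappa\,\varepsilon .
\end{equation}
The lattice input enters through powers. Both $R(s_j)$ and $1/\omega$ scale as $f_S^{-2}$, so
\begin{equation}\label{eq:scaling}
\hat P\propto f_S^{-2(1-\kappa)}\prod_jf_0(s_j)^{\,c_j^++c_j^-}.
\end{equation}

\section{Results}\label{sec:results}

The numbers below are evaluations of the preceding formulas. No data, real or synthetic, are fitted. We take $m_D=1867.2\MeV$, $m_K=495.6\MeV$ and $\sqrt{s_0}=2317.8\MeV$. These give $w_0=0.4589\GeV$, $|G'|=6.26\cdot10^{-3}\GeV^{-2}$ and $R_{\rm FW}=0.83$.

For the semileptonic range we use the HPQCD form factor \cite{hpqcd},
\begin{equation}
f_0(s)\propto\frac{a_0+a_1z+a_2z^2}{1-s/s_0},\qquad z=\frac{w-\sqrt{\sth}}{w+\sqrt{\sth}} .
\end{equation}
It has $f_0(0)=0.7380$, $a_0=0.7292(43)$, $a_1=0.825(80)$ and $a_2=0.72(50)$. The correlations of the pairs $(a_0,a_1)$, $(a_0,a_2)$ and $(a_1,a_2)$ are 0.731, 0.518 and 0.907. We choose $s_1=s_-$, $s_2=0$ and, for $n=3$, $s_3=s_-/2$. All three lie in the range covered by the lattice data, and $f_0=1.016$, $0.738$ and $0.850$ there.

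The decay constant is $f_S=136.6(9.1)\MeV$ \cite{guyton}, with the errors combined in quadrature. For the susceptibility with the pole removed, Ref.~\cite{dicarlo} finds $0.0043(13)$. We use the generous limit $\chi=0.01$. Doubling it would add only $\ln2$ to $\mathcal D_n$.

Equations~\eqref{eq:c} and \eqref{eq:D} give, for two points,
\begin{gather}
e_j=(-3.951,\ 4.951),\nonumber\\
m_2=0.525\GeV^4/\Lambda^2,\qquad\mathcal D_2=8.0,
\end{gather}
and for three points
\begin{gather}
e_j=(19.863,\ 38.303,\ -57.166),\nonumber\\
m_3=0.430\GeV^6/\Lambda^3,\qquad\mathcal D_3=9.6 .
\end{gather}
The errors of $f_0$ change $\mathcal D_n$ by less than 0.3. For any spectrum compatible with Eq.~\eqref{eq:unit}, three points thus guarantee
\begin{equation}\label{eq:number}
\ln\frac{P_+}{P_-}\le\left(\frac{1.61\GeV^2}{\smax-s_0}\right)^3
\end{equation}
at the central values of $f_0$. The kinematic limits are $3.41\GeV$ in the $B^0$ decay and $3.33\GeV$ in the $\Lambda_b$ decay. For $\sqrt{\smax}=3.3\GeV$, the half-width of the interval is at most 1.2\%.

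\begin{table}[t]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|ccc|}\hline
$n$ & 2 & 3 & 3\\
$\sqrt{\smax}$ (GeV) & 3.3 & 3.0 & 3.3\\
$\kappa$ & 0.61 & 0.50 & 0.53\\ \hline
Unmeasured region (bound) & 6.9 & 4.3 & 1.2\\
Spectrum, $\varepsilon=5\%$ (bound) & 3.1 & 2.5 & 2.7\\
$f_0(s_j)$ ($1\sigma$) & 1.0 & 5.5 & 3.8\\
$f_S$ ($1\sigma$) & 5.2 & 6.7 & 6.2\\ \hline
Sum in quadrature & 9.2 & 10.0 & 7.9\\ \hline
\end{tabular}
\caption{Contributions to the error of $\ln P_{DK}$, in percent. The first two are the terms of Eq.~\eqref{eq:main}, and the next two follow from Eq.~\eqref{eq:scaling}. The last row counts each bound as a full standard deviation.\label{tab:res}}
\end{table}

Table~\ref{tab:res} shows the error budget. In its last column, the unknown dynamics and a 5\% error in the spectrum together contribute at most 3.9\%, even if all the points err in the same direction. With the lattice errors the total is 8\%, and it grows only to 9\% for $\varepsilon=10\%$. The corresponding relative errors in Ref.~\cite{ano} are $^{+9}_{-8}\%$ and $^{+21}_{-15}\%$, and Ref.~\cite{li} obtains 11\% for 5\% errors. Those fits need only the first 100 or $50\MeV$ of the spectrum. On the other hand, they assume independent errors and a fixed form of the potential.

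For the last column, Eq.~\eqref{eq:c} gives
\begin{align}
c^+&=(6.977,\ 5.083,\ -11.592),\nonumber\\
c^-&=(7.028,\ 5.181,\ -11.738).
\end{align}
The lattice points contribute $-0.207$ to $\ln\hat P$, and $(J_+-J_-)/2\simeq-0.003$. If $\bar R$ is the geometric mean of the measured $R$ with weight $\bar k$, the whole analysis reduces to
\begin{equation}\label{eq:final}
\hat P=0.81\,\bar R^{\,0.53}\left(\frac{136.6\MeV}{f_S}\right)^{0.94}.
\end{equation}
As an illustration, a spectrum with $\bar R=R_{\rm FW}$ would give $\hat P=0.73$, close to the values of Refs.~\cite{torres,ajno}. A probability of one half would require $\bar R\simeq0.4$.

The limiting input is $f_S$. The earlier two-flavor result, about $114\MeV$ with a 10\% error \cite{bali}, would raise $\hat P$ by almost 20\%. If $f_S$ were known to 2.5\%, the total in the last column would fall to 5.4\%.

The table does not include violations of our two hypotheses. By Eq.~\eqref{eq:main}, nonfactorizable terms that distort $R$ by up to 20\% would cost up to 11\%. Distant zeros have a modest effect. By Eq.~\eqref{eq:zeros}, a real zero at $s=-10\GeV^2$ moves the center of the interval by 6\%, and one at $-30\GeV^2$ by about 1\%. A zero close to threshold would matter much more, and we have not excluded it from first principles. It would show up as a difference between Eq.~\eqref{eq:delta} and the phase shift computed on the lattice.

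Isospin breaking is not included in the numbers either. With physical masses, and neglecting the $D_s\pi^0$ channel, the same derivation applies to the $D^0K^+$ amplitude, whose threshold is the lowest. It then gives the coupling to that channel.

\section{Conclusions}\label{sec:conclusions}

In the scheme of Ref.~\cite{ano}, the $DK$ spectrum near threshold determines $P_{DK}$ only after the form of the potential has been restricted. We have shown how to do without the potential. For a production amplitude without zeros, $P_{DK}$ is the geometric mean \eqref{eq:sumrule} of a ratio of rates. When the pair comes from the weak current and only a finite range is measured, Eqs.~\eqref{eq:up} and \eqref{eq:low} give the optimal limits. Equation~\eqref{eq:main} bounds the error for any number of channels and any energy dependence of the interaction.

Given factorization and the absence of zeros, a measurement up to $3.3\GeV$ leaves an ambiguity of at most $\pm1.2\%$. The total error with 5\% data is 8\%, most of it from lattice quantities that can be improved. What is needed from experiment is the $S$-wave $DK$ spectrum in a decay such as $B^0\to D^-D^0K^+$, normalized to the yield of $B^0\to D^-D_{s0}^{\ast+}(2317)$.

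\end{document}
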